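\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\cO}{\mathcal O}
\newcommand{\cB}{\mathcal B}
\newcommand{\cR}{\mathcal R}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\im}{Im}

\title{Wavenumber selection by slow spatial ramps\\ via geometric desingularisation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study stationary patterns in one-dimensional systems whose parameters vary slowly in space and cross a supercritical Turing bifurcation. Kramer, Ben-Jacob, Brand, and Cross predicted in 1982 that such a ramp reduces the band of possible wavenumbers to a single value, determined by a first-order differential equation. We prove this prediction for any number of components and for patterns of finite amplitude, as long as the predicted rolls remain nondegenerate. Neither a variational structure nor a phase symmetry is assumed. For a ramp of slope $\eps$, we show that defect-free patterns exist, that each has the predicted wavenumber up to $\cO(\eps)$, and that any two have the same wavenumber to all orders in $\eps$. The proof combines a blow-up of the Turing point with a priori estimates for the non-critical modes. Finally, we show that variational systems select a critical point of the energy, whereas in reaction-diffusion systems the outcome can be prescribed through the choice of ramp.
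\end{abstract}

\noindent{\it Keywords}: pattern formation, wavenumber selection, fast-slow systems, blow-up, Turing bifurcation, Painlev\'e II equation

\medskip
\noindent{\it Mathematics Subject Classification numbers}: 35B36, 34E15, 35K57, 34C29, 34M55

\section{Introduction}

Spatially periodic patterns emerge from instabilities of Turing type throughout fluid mechanics, chemistry, and biology \cite{CH}. A basic model is the reaction-diffusion system
\begin{equation}\label{eq:rd}
u_t=Du_{xx}+f(u,X),
\end{equation}
where $u\in\R^n$, $D$ is a positive diagonal matrix, and $X$ is a parameter. Suppose that a homogeneous state loses stability supercritically at $X=0$, with critical wavenumber $q_c$. For fixed $X>0$ there is then a whole band of stable stationary solutions $U(qx;q,X)$, called rolls, where $U$ is $2\pi$-periodic in its first argument $\theta$. Deciding which $q$ is observed is the problem of wavenumber selection.

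Kramer, Ben-Jacob, Brand, and Cross \cite{KBBC} proposed that the ambiguity disappears if the parameter is ramped slowly in space, $X=\eps x$, from below the threshold to its final value. By a formal multiple-scale expansion, the local wavenumber of a stationary pattern should satisfy
\begin{equation}\label{eq:kbbc}
\big\langle V,D(U_\theta+2qU_{\theta q})\big\rangle\frac{dq}{dX}+2q\big\langle V,DU_{\theta X}\big\rangle=0,\qquad q(0)=q_c .
\end{equation}
Here, $V$ spans the kernel of the adjoint linearisation about $U$, and the brackets denote the inner product of $L^2(0,2\pi)$. The band should therefore collapse to a point as $\eps\to0$. That point is expected to be determined by the energy in variational systems \cite{KBBC,PZ}, and to depend on the ramp otherwise. The effect has been observed in Taylor--Couette flow \cite{CDA}, for which the formal theory was developed in \cite{RP}; see \cite{CH,GS} for reviews.

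However, the expansion fails exactly where the initial condition in \eqref{eq:kbbc} is imposed, since the rolls shrink to a point and lose their normal hyperbolicity at $X=0$. Asymptotic analysis of that region leads to the second Painlev\'e equation \cite{KE}. The rigorous results closest to ours concern related problems. Scheel and Weinburd \cite{SW} treat a small jump of the parameter in the Swift--Hohenberg equation, where an interval of wavenumbers survives. Goh, Kaper, Scheel, and Vo \cite{GKSV,GKS} analyse slow ramps in the Allen--Cahn equation by blow-up, and find the Hastings--McLeod solution \cite{HM} at the threshold; their fronts carry no wavenumber. Ramps in the complex Ginzburg--Landau equation, which has an exact phase symmetry, are studied in \cite{GKPR}, and a Turing point that is crossed slowly in time is blown up in \cite{HJK}. To the best of our knowledge, the prediction of \cite{KBBC} has remained unproved for reaction-diffusion systems, and even for the Swift--Hohenberg equation.

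We take our strategy from the work of Engel, Hummel, Kuehn, Popovi\'c, Ptashnyk, and Zacharis \cite{EHKPPZ} on folds in Galerkin discretisations of fast-slow partial differential equations. There, one critical mode is separated from arbitrarily many higher-order modes. The blow-up method \cite{DR,KS} is applied to all of them together, and the higher-order modes are controlled chart by chart through variation of constants. The passage is then organised by one special solution of a classical equation. In our setting, space plays the role of time, and Painlev\'e II replaces their Riccati equation.

Two new difficulties arise. Firstly, the phase of the pattern keeps rotating with frequency $q_c$ at the singularity, so the blown-up vector field cannot be desingularised. A normal form removes the phase only up to a power of the amplitude, which is of no use on a ramp of fixed height and length $1/\eps$. We therefore average in the exit chart, uniformly up to the blow-up locus. Secondly, selection is a statement about all patterns, so one must show that every defect-free solution enters the charts. We do so by means of Liouville-type properties of the limiting equations.

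Our results are the following; see Theorem~\ref{thm:main} and Appendix~\ref{app} for the details.
\begin{itemize}
\item Defect-free stationary patterns exist, and each of them follows the solution of \eqref{eq:kbbc}.
\item Their final wavenumbers lie in an interval of length $\cO(\eps^N)$, for any $N$.
\item Variational systems select rolls of zero action. For \eqref{eq:rd}, any wavenumber in the band around the selected one can be obtained by modifying the ramp.
\end{itemize}

\section{Mode decomposition}

Stationary solutions of \eqref{eq:rd} solve a first-order system for $w=(u,Du_x)$. More generally, we consider
\begin{equation}\label{eq:sys}
w'=F(w,X,\eps),\qquad X=\eps x,
\end{equation}
where $w\in\R^{2n}$ with $n\ge2$, $F$ is $C^\infty$, and the prime denotes $d/dx$. The ramp is confined to $|X|\le1$, in that $F(w,X,\eps)=F(w,\pm1,0)$ for $\pm X\ge1$. The dependence of $F$ on $\eps$ allows us to translate an $X$-dependent homogeneous state to the origin. The \emph{layer problem} is $w'=F(w,X,0)$, with $X$ fixed. We assume that it is reversible and has a Turing point.
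\begin{enumerate}
\item[(H1)] We have $F(0,X,0)=0$ and $F(Sw,X,0)=-SF(w,X,0)$ for a linear involution $S$. The matrix $D_wF(0,X,0)$ is hyperbolic for $X<0$. For $X=0$, its only imaginary eigenvalues are $\pm iq_c$, with $q_c>0$, and these are algebraically double and geometrically simple.
\end{enumerate}
For a matrix $\Lambda$, we write $\Lambda\ge c$ if $v\cdot\Lambda v\ge c|v|^2$ for all $v$.

\begin{prop}\label{prop:nf}
Let $m\ge11$ be an integer. Near $(w,X,\eps)=0$ there are coordinates $(A,B,z)\in\mathbb C^2\times\R^{2n-4}$ for $w$, depending smoothly on $(X,\eps)$, in which \eqref{eq:sys} reads
\begin{equation}\label{eq:nf}
A'=iq_cA+B+iPA+R_A,\qquad B'=iq_cB+iPB+QA+R_B,\qquad z'=\Lambda_hz+R_z .
\end{equation}
Here, $P$ and $Q$ are polynomials in $|A|^2$, $J=\im(\bar AB)$, $X$, and $\eps$, which vanish at the origin and are real for $\eps=0$. With respect to a splitting $z=(z^u,z^s)$ into parts of dimension $n-2$, the matrix $\Lambda_h=\Lambda_h(A,B,X,\eps)$ equals $\diag(\Lambda_h^u,\Lambda_h^s)$, where $\Lambda_h^u,-\Lambda_h^s\ge c_h>0$. With $\nu=|A|+|B|+|z|+|X|+\eps$,
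\[
R_A,R_B=\cO(\nu|z|+\nu^{2m})\quad\text{and}\quad R_z=\cO(|z|^2+\nu^{2m}).
\]
For $\eps=0$, the origin is preserved and $S$ acts by $(A,B,z)\mapsto(\bar A,-\bar B,Sz)$.
\end{prop}

\begin{proof}
Choose linear coordinates in which $D_wF(0,0,0)$ and $S$ have the stated form. Give weight $1$ to $A,B,z,X$ and weight $2$ to $\eps$, and normalise the terms of weight $2,\dots,4m$ in turn. Since $\eps\partial_X$ raises the weight, the drift of $X$ does not enter the homological equations. In the $z$-equation, the terms independent of $z$ are non-resonant, as are the terms linear in $z$ that couple $z^u$ and $z^s$. These can be removed. For the $z$-independent terms in the other two equations, the vector fields $(iPA,iPB+QA)$ form a complement to the range of the homological operator. For reversible terms, which include all those without a factor of $\eps$, the polynomials $P$ and $Q$ are real and the transformation commutes with $S$; see \cite{IP} and \cite[Chapters 3 and 4]{HI}.
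\end{proof}

We call $(A,B)$ the critical mode and $z$ the higher-order modes. Our second assumption is that the bifurcation is transverse and supercritical.
\begin{enumerate}
\item[(H2)] At the origin, $\partial_XQ<0<\partial_{|A|^2}Q$.
\end{enumerate}
After multiplying $x$, $\eps$, $A$, and $B$ by constants, we may assume that
$Q=|A|^2-X+\cO(|J|+\eps+|A|^4+X^2)$. From \eqref{eq:nf}, we also find
\begin{equation}\label{eq:J}
J'=-2J\im P+|A|^2\im Q+\cO(|A||R_B|+|B||R_A|),\qquad\text{where }\im P,\ \im Q=\cO(\eps).
\end{equation}

All hyperbolic directions will be controlled by the following standard estimate. For $v=(v^u,v^s)$, we set $\|v\|=\max\{|v^u|,|v^s|\}$.

\begin{lemma}\label{lem:voc}
Let $dv/dt=\diag(\Lambda^u(t),\Lambda^s(t))v+g(t)$ on $[t_1,t_2]$, where $\Lambda^u,-\Lambda^s\ge c>0$ and $\|g\|\le\frac c4\|v\|+\beta(t)$. Then
\[
\|v(t)\|\le2\Big(|v^s(t_1)|e^{-c(t-t_1)/2}+|v^u(t_2)|e^{-c(t_2-t)/2}+\frac2c\sup_\tau e^{-c|t-\tau|/2}\beta(\tau)\Big).
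\]
\end{lemma}

\begin{proof}
We may assume that $\beta>0$. The bracket $\Theta(t)$ satisfies $\Theta(\tau)\le e^{c|t-\tau|/2}\Theta(t)$. Variation of constants, forward for $v^s$ and backward for $v^u$, shows that $\mathcal N=\sup\|v\|/\Theta$ satisfies $\mathcal N\le1+\mathcal N/2$.
\end{proof}

\section{Fast-slow analysis}

\subsection{Critical manifold}

For $X<0$, the relevant invariant set of the layer problem is $\{w=0\}$; for $X>0$, it is a manifold of periodic orbits. A \emph{roll} is a solution $w=W(qx)$ of the layer problem, with $q>0$, such that $W$ has minimal period $2\pi$ and $W(-\theta)=SW(\theta)$.

For a smooth family $W(\theta;q,X)$ of rolls, the operator $\mathcal L=q\partial_\theta-D_wF(W,X,0)$ satisfies $\mathcal LW_\theta=0$ and $\mathcal LW_q=-W_\theta$. Hence, $W_\theta$ and $W_q$ are pointwise independent and give a Jordan block for the Floquet multiplier $1$. We call a roll \emph{nondegenerate} if its other $2n-2$ multipliers lie off the unit circle. For \eqref{eq:rd}, this holds for spectrally stable rolls with positive phase diffusivity. The periodic kernel of the adjoint of $\mathcal L$ is then spanned by a single function $\psi$, with $\psi\cdot W_\theta\equiv0$ and $\langle\psi,W_q\rangle\ne0$. The general form of \eqref{eq:kbbc} is
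\begin{equation}\label{eq:sel}
\langle\psi,W_q\rangle\frac{dq}{dX}=\big\langle\psi,\partial_\eps F(W,X,0)-W_X\big\rangle .
\end{equation}
The next result, which is proved in Section~\ref{sec:K3}, gives a meaning to the initial condition $q(0)=q_c$.

\begin{prop}\label{prop:qstar}
For some $\kappa_0>0$, the layer problem has a smooth family of nondegenerate rolls of amplitude $\cO(\sqrt X)$, defined for small $X>0$ and $|q-q_c|<\kappa_0\sqrt X$. For that family, \eqref{eq:sel} has exactly one solution $q_*$ with $q_*(X)=q_c+o(\sqrt X)$. It satisfies $q_*(X)=q_c+\cO(X)$.
\end{prop}

These are the usual rolls that bifurcate from the Turing point. Our last assumption is that the formal prediction is defined along the whole ramp.
\begin{enumerate}
\item[(H3)] The solution $q_*$ and the family of nondegenerate rolls near its graph continue to all $X>0$, and are independent of $X$ for $X\ge1$.
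\end{enumerate}

\begin{remark}\label{rem:small}
Suppose that the ramp acts through a scalar control parameter $\mu(X)$, which has the sign of $X$, with $\mu'(0)>0$. Then \eqref{eq:sel} is an equation for $q$ as a function of $\mu$. By Proposition~\ref{prop:qstar}, (H3) holds automatically if $\max\mu$ is below a constant that is independent of $\eps$. On higher ramps, $q_*$ may reach the Eckhaus boundary \cite{RP}, where \eqref{eq:sel} itself breaks down.
\end{remark}

\subsection{Statement of main result}

The prediction of \cite{KBBC} concerns patterns that are locally periodic. We make that notion precise without prescribing the local wavenumber.

\begin{definition}
Let $L\ge1$ and $\eta>0$. A solution $w:\R\to\R^{2n}$ of \eqref{eq:sys} is \emph{$(L,\eta)$-defect-free} if
\begin{enumerate}
\item[(D1)] $L^{-1}\sqrt{X^+}\le|w(x)|\le L\sqrt{X^+}+\eta$ whenever $X\le1$, where $X^+=\max\{X,0\}$; and
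\item[(D2)] whenever $X>0$, the point $w(x)$ lies within $\eta$ of some periodic orbit of the layer problem at $X$ with period at most $L$.
\end{enumerate}
\end{definition}

The lower bound in (D1) excludes phase slips near the threshold, where the amplitude is too small for (D2) to detect them.

\begin{theorem}\label{thm:main}
Assume {\rm(H1)--(H3)}. For every sufficiently large $L$ and every integer $N\ge1$, there are $\eta,\eps_0,C>0$ such that the following statements hold for $0<\eps<\eps_0$.
\begin{enumerate}
\item[(i)] Equation~\eqref{eq:sys} has an $(L,\eta)$-defect-free solution, which tends to zero as $x\to-\infty$.
\item[(ii)] For every $(L,\eta)$-defect-free solution $w$, there is a function $\theta(x)$ with
\[
\big|w(x)-W(\theta(x);q_*(X),X)\big|+\big|\theta'(x)-q_*(X)\big|\le\frac{C\eps}X\qquad\text{for }C\eps^{2/3}\le X\le1 .
\]
As $x\to\infty$, $w$ converges exponentially to a translate of a roll, whose wavenumber $q_\infty(w)$ satisfies $|q_\infty(w)-q_*(1)|\le C\eps$.
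\item[(iii)] Any two $(L,\eta)$-defect-free solutions satisfy $|q_\infty(w^1)-q_\infty(w^2)|\le C\eps^N$.
\end{enumerate}
\end{theorem}

\section{Geometric desingularisation}

Fix $L$ and $N$, and set $m=6N+5$. We apply to \eqref{eq:nf} the blow-up
\[
A=\bar r\tilde A,\qquad B=\bar r^2\tilde B,\qquad z=\bar r^m\tilde z,\qquad X=\bar r^2\tilde X,\qquad \eps=\bar r^3\tilde\eps .
\]
The charts $K_1$, $K_2$, and $K_3$ correspond to $\tilde X=-1$, $\tilde\eps=1$, and $\tilde X=1$. They are joined at the sections $\Sigma^\pm=\{X=\pm M\eps^{2/3}\}$, which are reached at $x_\pm=\pm M\eps^{-1/3}$. In both $K_1$ and $K_3$, we write
\[
r=|X|^{1/2},\qquad \zeta=r^{-m}z,\qquad t=\tfrac23\eps^{-1}X|X|^{1/2},\qquad\text{so that }dt=r\,dx .
\]
We also set $\sigma=\eps^{(m-2)/6}$, so that $r^{m-2}=\cO(\sigma)$ for $|X|\le2\eps^{1/3}$.

We first choose a small $\delta>0$, then a large $M$, and finally small $\eta$ and $\eps$. Constants $C$ are independent of $\eta$, $\eps$, and the solution, while constants $C_0$ are also independent of $\delta$ and $M$. Limits are taken along subsequences with $\eta,\eps\to0$.

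We begin by showing that defect-free solutions respect the weights of the blow-up.

\begin{lemma}\label{lem:apriori}
There are $X_0,C>0$ such that, for small $\eta$ and $\eps$, defect-free solutions satisfy
\[
\Omega:=|A|+|B|^{1/2}+|z|^{1/(m+1)}\le C\rho\quad\text{for }|X|\le X_0,\qquad\text{where }\rho=|X|^{1/2}+\eps^{1/3}.
\]
\end{lemma}

\begin{proof}
We use the doubling argument of \cite{PQS}. If the claim fails, there is a sequence of solutions and points $x_0$ along which $\eta,\eps,\eps x_0\to0$ and $T^2:=\Omega(x_0)/\rho(x_0)\to\infty$. If $\Omega$ exceeds $2\Omega(x_0)$ within distance $T/\Omega(x_0)$ of $x_0$, move to such a point and repeat. The total displacement is at most $2T/\Omega(x_0)$, so the process stops at a point $x_1$. With $\Omega_1=\Omega(x_1)$, we then have $\Omega\le2\Omega_1$ for $|x-x_1|\le T/\Omega_1$. On that interval, $X$ differs from $\eps x_0$ by $o(\eps^{2/3})$. Hence, $\rho=o(\Omega_1)$ there, and $\Omega_1\to0$ by (D1).

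Since $R_z=\cO(\Omega_1^{2m})$, Lemma~\ref{lem:voc} gives $z(x_1)=o(\Omega_1^{m+1})$. Put $\tau=\Omega_1(x-x_1)$. By \eqref{eq:nf}, the functions $e^{-iq_cx}(A/\Omega_1,B/\Omega_1^2)$ converge locally uniformly to $(\alpha,\alpha_\tau)$, where $\alpha$ is a bounded solution on $\R$ of $\alpha_{\tau\tau}=|\alpha|^2\alpha$, with $|\alpha(0)|+|\alpha_\tau(0)|^{1/2}=1$. But $(|\alpha|^2)_{\tau\tau}\ge2|\alpha|^4$, and a bounded convex function is constant. Thus $\alpha\equiv0$, a contradiction.
\end{proof}

Consequently, consider points $x_1$ at which $X\to0$ and $\eps^{-2/3}X\to\pm\infty$, and rescale as in the above proof with $r(x_1)$ in place of $\Omega_1$. Then $\zeta\to0$, and the critical mode converges to a bounded solution on $\R$ of
\begin{equation}\label{eq:GL}
\alpha_{\tau\tau}=(|\alpha|^2\mp1)\alpha .
\end{equation}

\subsection{Chart $K_1$}

For $X<0$, write $A=re^{iq_cx}a_1$, $B=r^2e^{iq_cx}b_1$, and $\eps=r^3\eps_1$. Set
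\[
v_c=(v_c^u,v_c^s)=(a_1+b_1,a_1-b_1),\qquad v^u=(v_c^u,\zeta^u),\qquad v^s=(v_c^s,\zeta^s).
\]
As the remainders in \eqref{eq:nf} vanish for $(w,\eps)=0$, we obtain
\begin{equation}\label{eq:K1}
\begin{aligned}
dv_c/dt&=\diag(1,-1)v_c+h(v_c,r,\eps_1)+\cO\big(r^{m-2}(\|v\|+\eps_1)\big),\\
d\zeta/dt&=\big(r^{-1}\Lambda_h+\tfrac m2\eps_1\big)\zeta+\cO\big(r^{m-1}(\|v\|+\eps_1)\big),
\end{aligned}
\end{equation}
where $h(0,r,\eps_1)=0$ and $D_{v_c}h=\cO(|v_c|^2+r+\eps_1)$. Let $\cB$ be the box in which each of $v_c^u$, $\zeta^u$, $v_c^s$, and $\zeta^s$ has norm at most $2\delta$.

\begin{lemma}\label{lem:K1}
Let $X_0$ be small, independently of $\delta$. For $-X_0\le X\le-M\eps^{2/3}$, the flow crosses the two unstable faces of $\cB$ strictly outwards and the two stable faces strictly inwards. An orbit which lies in $\cB$ for $-2\eps^{1/3}\le X\le-M\eps^{2/3}$ satisfies $J=\cO(\eps^{4/3})$ in $\Sigma^-$.
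\end{lemma}

\begin{proof}
The first claim follows from \eqref{eq:K1}, since $\eps_1\le M^{-3/2}$ and $r^{m-2}\eps_1\le\eps$. For the second, Lemma~\ref{lem:voc} yields $\|v\|\le C(e^{-|t|/2}+\sigma)$ for $X\ge-\eps^{1/3}$. Integrating \eqref{eq:J} from $X=-\eps^{1/3}$ to $\Sigma^-$, we find
\[
|J|\le C\sigma^2+C\int|X|e^{-|t|}\,dX+C\eps^{(m+2)/6-2/3}\le C\eps^{4/3}.\qedhere
\]
\end{proof}

\subsection{Chart $K_2$}

Here, $A=\eps^{1/3}e^{iq_cx}a_2$, $B=\eps^{2/3}e^{iq_cx}b_2$, and $s=\eps^{-2/3}X=\eps^{1/3}x$. An overdot denotes $d/ds$. As long as $a_2$, $b_2$, $s$, and $\eps^{-m/3}z$ are bounded,
\begin{equation}\label{eq:K2}
\dot a_2=b_2+\cO(\eps^{1/3}),\qquad \dot b_2=(|a_2|^2-s)a_2+\cO(\eps^{1/3}).
\end{equation}
Apart from a contribution $\cO(\sigma)$ from $R_A$ and $R_B$, the error terms are polynomials in $\eps^{1/3}$, $s$, and the real and imaginary parts of $a_2$ and $b_2$. The limit $\eps=0$ is the complex Painlev\'e II equation
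\begin{equation}\label{eq:P2}
\ddot a_2=(|a_2|^2-s)a_2 .
\end{equation}

\begin{prop}[Hastings and McLeod \cite{HM}]\label{prop:HM}
The real solutions of \eqref{eq:P2} that tend to zero as $s\to-\infty$ form a continuous family $p_k$, $k\in\R$, with $p_k(s)\sim\sqrt2\,k\operatorname{Ai}(-s)$. If $|k|<1$, then $p_k\to0$ as $s\to\infty$. If $|k|>1$, then $p_k$ blows up at a finite $s$. The solution $p:=p_1$ is positive on $\R$, and $p(s)\sim\sqrt s$ as $s\to\infty$.
\end{prop}

Since $\ddot p=o(s^{3/2})$, interpolation also gives $\dot p=o(s)$ as $s\to\infty$. We require three further properties. The last is the known nondegeneracy of $p$, cf.~\cite{KaS}, whose short proof we include.

\begin{lemma}\label{lem:P2}
\begin{enumerate}
\item[(a)] If a solution of \eqref{eq:P2} and its derivative grow at most polynomially as $s\to-\infty$, then it equals $e^{i\vartheta}p_k$ for some $\vartheta\in\R$ and $k\ge0$.
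\item[(b)] Let $0<k<k'$. As long as both solutions exist and $p_k>0$, we have $p_k<p_{k'}$; for $s\le0$, we also have $0<\dot p_k<\dot p_{k'}$.
\item[(c)] Let $\xi$ solve the linearisation of \eqref{eq:P2} about $p$, with $\im\xi(0)=0$. If $(\xi,\dot\xi)\to0$ as $s\to-\infty$ and $\operatorname{Re}\xi=\cO(\sqrt s)$ as $s\to\infty$, then $\xi\equiv0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The function $I=|a_2|^2$ satisfies $\ddot I\ge2I$ for $s\le-1$, and hence decays exponentially as $s\to-\infty$. The constant $\im(\bar a_2\dot a_2)$ therefore vanishes, so $a_2$ is real up to a constant phase.

(b) The Wronskian $p_k\dot p_{k'}-p_{k'}\dot p_k$ vanishes at $-\infty$ and has derivative $p_kp_{k'}(p_{k'}^2-p_k^2)$. Thus, $p_{k'}/p_k$ increases from its limit $k'/k>1$. For $s\le0$, $p_k$ is convex and increasing.

(c) Write $\xi=\xi_1+i\xi_2$, so that $\ddot\xi_1=(3p^2-s)\xi_1$ and $\ddot\xi_2=(p^2-s)\xi_2$. The Wronskian of $\xi_2$ and $p$ vanishes, and $\xi_2(0)=0$; hence, $\xi_2\equiv0$. If $\xi_1\not\equiv0$, it has no zero in $s<0$, where $\xi_1^2$ is convex, so we may assume that it is positive there. The identity
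\[
p^2\frac d{ds}\frac{\xi_1}p=2\int_{-\infty}^sp^4\,\frac{\xi_1}p\,ds
\]
shows first that $\xi_1/p$ is increasing on $\R$, and then that it is unbounded. This is a contradiction.
\end{proof}

\begin{prop}\label{prop:K2}
Every defect-free solution satisfies $(a_2,b_2)=e^{i\vartheta}(p,\dot p)+o(1)$ for some $\vartheta$, locally uniformly in $s$. It lies in $\cB$ for $-2\eps^{1/3}\le X\le-M\eps^{2/3}$, and $J=\cO(\eps^{4/3})$ in $\Sigma^+$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:apriori} and \eqref{eq:K2}, any sequence of such solutions has a subsequence converging to a global, polynomially bounded solution of \eqref{eq:P2}. By (D1), the limit does not tend to zero as $s\to\infty$. Lemma~\ref{lem:P2}(a) and Proposition~\ref{prop:HM} identify it as $e^{i\vartheta}p$.

Choose $M$ such that $p$ lies in the interior of $\cB$ for $s\le-M$. A sequence of points outside $\cB$, in the stated range of $X$, must then have $s\to-\infty$. It yields a non-zero bounded solution of \eqref{eq:GL} with the plus sign, which is impossible by convexity of $|\alpha|^2$. The last claim follows from Lemma~\ref{lem:K1}, because $J'=\cO(\eps^{5/3})$ on $[x_-,x_+]$.
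\end{proof}

\subsection{Chart $K_3$}\label{sec:K3}

For $X>0$, we use polar coordinates: $A=rae^{i\phi}$, $B=r^2(b+ij/a)e^{i\phi}$, and $\eps=r^3\eps_3$. Then $J=r^3j$ and $\eps_3=2/(3t)$, and \eqref{eq:nf} becomes
\begin{equation}\label{eq:K3}
\begin{aligned}
\phi'&=q_c+rja^{-2}+r^2f_0+r^{m-1}\cR,\\
a'&=r\big(b-\tfrac12\eps_3a\big)+r^2\eps_3f_1+r^{m-1}\cR,\\
b'&=r\big(a^3-a+j^2a^{-3}-\eps_3b\big)+r^2f_2+r^{m-1}\cR,\\
j'&=-\tfrac32r\eps_3j+r^2\eps_3f_3+r^{m-1}\cR,\\
\zeta'&=\big(\Lambda_h-\tfrac m2r\eps_3\big)\zeta+r^m\cR,
\end{aligned}
\end{equation}
together with $r'=\frac12r^2\eps_3$ and $\eps_3'=-\frac32r\eps_3^2$. Here, $f_0,\dots,f_3$ are smooth functions of $(a,b,j,r,\eps_3)$, and each $\cR$ is a smooth function of all variables. We refer to \eqref{eq:K3} with $\cR=0$ as the \emph{truncated system}. Throughout this section, smoothness includes $r=0$.

\begin{lemma}\label{lem:coord}
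Near $(a,b,j,\zeta,r,\eps_3)=(1,0,0,0,0,0)$, there are smooth coordinates $(\theta,\kappa,y)$ in place of $(\phi,a,b,j,\zeta)$, with $y=(y_c^u,y_c^s,y_h)$, in which
\begin{equation}\label{eq:E}
\theta'=q+rg_1,\qquad \kappa'=r\eps_3\gamma(\kappa)+r^2g_2,\qquad y'=\Lambda(\theta,\kappa,r)y+rg_3,
\end{equation}
where $q=q_c+r\kappa$. All coefficients are smooth, and the following hold.
\begin{enumerate}
\item[(a)] We have $g_1,g_2=\cO(|y|+\eps_3)$, $g_3=\cO(|y|^2+\eps_3)$, $\gamma(0)=0$, and $\frac{d\gamma}{d\kappa}(0)=-\frac32$. For $\eps_3=0$ and $r>0$, the orbits in $\{y=0\}$ are rolls.
\item[(b)] We have $\Lambda=\diag(r\lambda,-r\lambda,\Lambda_h)+\cO(r^{m-2})$, with $\lambda=\lambda(\kappa,r)>1$.
\item[(c)] Up to $\cO(r^{m-2})$, we have $\theta=\phi$ and $y_h=\zeta$, while $\kappa$ depends only on $(j,r)$. For $r=j=0$, we have $\kappa=0$, $a-1=y_c^u+y_c^s$, and $b=\sqrt2(y_c^u-y_c^s)$.
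\end{enumerate}
\end{lemma}

\begin{proof}
Let $\eps_3=0$. In the truncated system, $j$ is constant, and the $(a,b)$-equations have a saddle $(a_0(j,r),0)$ with eigenvalues $\pm r\lambda$. At $j=r=0$, we have $a_0=1$ and $\lambda=\sqrt2$.

The full system is reversible under $(\phi,b,\zeta)\mapsto(-\phi,-b,S\zeta)$. Take $\phi$ as the independent variable. The orbit starting at $\phi=b=0$, $j=j_0$, and $\zeta=S\zeta$ is a roll if $b(\pi)/r=0$ and $(I-S)\zeta(\pi)=0$. These conditions are smooth up to $r=0$, where they reduce to
\[
a^3-a+j_0^2a^{-3}=0\quad\text{and}\quad(I-S)e^{\pi\Lambda_h(0)/q_c}\zeta=0 .
\]
The second is a square linear system. Its solutions give periodic orbits of $\zeta'=\Lambda_h(0)\zeta$, so it is non-singular. The implicit function theorem now yields a smooth family of rolls within $\cO(r^{m-2})$ of the circles $(a,b,j,\zeta)=(a_0,0,j_0,0)$. Their wavenumbers are $q_c+r\kappa$, with $\kappa=j_0/a_0^2+\cO(r)$. We may hence parametrise the family by $\kappa$; at $r=0$, we have $j_0=\kappa(1-\kappa^2)$.

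Define the new coordinates by adding to the point of phase $\theta$ on that roll the vector $y_h$ in the $\zeta$-direction, and $y_c^u$ and $y_c^s$ times the two eigenvectors of the saddle. At $r=0$, the vector field is $(\theta,\kappa,y_c,y_h)'=(q_c,0,0,\Lambda_h(0)y_h)$. For $y=\eps_3=0$, it is $(q,0,0,0)$. Together with \eqref{eq:K3}, this gives all assertions, with $\gamma=-\frac32\kappa(1-\kappa^2)/(1-3\kappa^2)$.
\end{proof}

Next, we average. The expansion is in powers of $\eps_3$, with coefficients that are smooth in $r$, so it remains useful when $r$ is not small.

\begin{lemma}\label{lem:avg}
There are smooth functions $Y$ and $Z$ of $(\theta,\kappa,r,\eps_3)$, and $G$ of $(\kappa,r,\eps_3)$, such that $\hat y=y-\eps_3Y$ and $\hat\kappa=\kappa+r^2\eps_3Z$ satisfy
\begin{align}
\hat y'&=\Lambda\hat y+r\,\cO\big((|y|+\eps_3)|\hat y|+\eps_3^m\big),\label{eq:yhat}\\
\hat\kappa'&=r\eps_3\big[\gamma(\hat\kappa)+rG(\hat\kappa,r,\eps_3)\big]+r^2\cO\big(|\hat y|+\eps_3^m\big).\label{eq:khat}
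\end{align}
Moreover, $Z=\cO(r^{m-4})$. Under the substitution $q=q_c+r\kappa$, Equation~\eqref{eq:sel} becomes
\begin{equation}\label{eq:selk}
X\frac{d\kappa}{dX}=\gamma(\kappa)+rG(\kappa,r,0).
\end{equation}
\end{lemma}

\begin{proof}
We first claim that $(q\partial_\theta-\Lambda)\mathcal Y=rg$ has a unique smooth periodic solution $\mathcal Y$ for each smooth periodic $g(\theta,\kappa,r)$. For $r>0$, this follows from hyperbolicity. Near $r=0$, write $\Lambda=D_r(\Lambda_0+\cO(r))$, where $D_r=\diag(r,r,I)$ and $\Lambda_0=\diag(\lambda,-\lambda,\Lambda_h(0))$. The operator $(q\partial_\theta-D_r\Lambda_0)^{-1}D_r$ is bounded on each $C^l(S^1)$ and smooth up to $r=0$. Indeed, $r(q\partial_\theta\mp r\lambda)^{-1}$ acts as $\mp1/\lambda$ on constants, while $q_c\partial_\theta$ is invertible on functions of mean zero. Since $rD_r^{-1}$ is smooth, a Neumann series proves the claim.

The graph $y=\mathcal Y=\sum_{l=1}^{m-1}\eps_3^lY_l(\theta,\kappa,r)$ is invariant if
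\[
(q\partial_\theta-\Lambda)\mathcal Y=r\Big[g_3-g_1\mathcal Y_\theta-(\eps_3\gamma+rg_2)\mathcal Y_\kappa-\tfrac12\eps_3(r\partial_r-3\eps_3\partial_{\eps_3})\mathcal Y\Big].
\]
By Lemma~\ref{lem:coord}(a), the coefficient of $\eps_3^l$ on the right involves only $Y_1,\dots,Y_{l-1}$. We can therefore solve up to an error $\cO(r\eps_3^m)$, which gives \eqref{eq:yhat} with $\eps_3Y=\mathcal Y$.

On that graph, $g_1$ and $g_2$ are divisible by $\eps_3$. Insert $Z=\sum_{l=0}^{m-2}\eps_3^lZ_l$ and $G=\sum_{l=0}^{m-2}\eps_3^lG_l$ into \eqref{eq:khat}, cancel $r\eps_3\gamma(\kappa)$, and divide by $r^2\eps_3$. At order $\eps_3^l$, the expression $q\partial_\theta Z_l-G_l$ must equal a smooth function determined by the earlier steps. This fixes $G_l$ and a unique $Z_l$ of mean zero. Off the graph, the additional error is $\cO(r^2|\hat y|)$.

In the truncated system, $\{\zeta=0\}$ is invariant, and the equations on it do not contain the phase. The recursion then gives $\theta$-independent $Y_l$, and $Z_l=0$. The right-hand sides of \eqref{eq:E} for the two systems differ by smooth terms of order $r^{m-2}$. By induction, the $Y_l$ differ by $\cO(r^{m-3})$, and $Z_l=\cO(r^{m-4})$.

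Finally, fix $X>0$ and parametrise the graph by $\theta$ and $\hat q=q_c+r\hat\kappa$. It takes the form $w=W+\eps W_1+\cO(\eps^2)$, and carries the flow $\theta'=\hat q+\eps\omega$, $\hat q'=\eps\Gamma(\hat q,X)$, up to $\cO(\eps^2)$. The terms of order $\eps$ in \eqref{eq:sys} give
\[
\mathcal LW_1+\omega W_\theta+\Gamma W_q+W_X=\partial_\eps F .
\]
Pairing with $\psi$ shows that $dq/dX=\Gamma$ is \eqref{eq:sel}. By \eqref{eq:khat}, it is also \eqref{eq:selk}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:qstar}]
The rolls were constructed in Lemma~\ref{lem:coord}, and they are nondegenerate by part (b) of it. Solutions of \eqref{eq:selk} are orbits of the planar vector field $r\partial_r+2[\gamma(\kappa)+rG(\kappa,r,0)]\partial_\kappa$. The origin is a saddle with eigenvalues $1$ and $-3$. Its unstable manifold, a smooth graph $\kappa_*(r)=\cO(r)$, is the only solution with $\kappa\to0$ as $r\to0$.
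\end{proof}

Hypothesis (H3) allows us to extend chart $K_3$ over the entire ramp. We write $\kappa_*(r)=(q_*(r^2)-q_c)/r$, $y^u=(y_c^u,y_h^u)$, and $y^s=(y_c^s,y_h^s)$.

\begin{lemma}\label{lem:ext}
For some $c,\delta_0>0$, the coordinates of Lemma~\ref{lem:coord} extend, without change near $r=0$, to the set where $0\le r\le2$ and $|\kappa-\kappa_*|,\|y\|,\eps_3\le\delta_0$. Equation~\eqref{eq:E}, Lemma~\ref{lem:coord}(a), and Lemma~\ref{lem:avg} remain valid, with $d\gamma/d\kappa\le-\frac54$. The matrix $\Lambda$ differs by at most $cr/8$ from a matrix $\diag(\Lambda^u,\Lambda^s)$ with $\Lambda^u,-\Lambda^s\ge cr$. For $X\ge1$, the set $\{y=0\}$ is invariant for all $\eps$, the flow on it is $\theta'=q$, $q'=0$, and $Y=Z=0$.
\end{lemma}

\begin{proof}
By (H3) and Lemma~\ref{lem:coord}(b), there is $c\in(0,\frac12)$ such that the non-trivial Floquet exponents near $\kappa_*$ have real parts of modulus at least $2cr$. For small $r>0$, the matrix $\Lambda$ is block diagonal, with gap at least $2r$, up to $\cO(r^{m-2})$. By the roughness of dichotomies \cite{Co}, its unstable and stable Floquet bundles are graphs over $y^u$ and $y^s$, with slopes $\cO(r^{m-3})$. By the Riccati equation for those slopes, their $\theta$-derivatives obey the same bound. Straighten the graphs, using a cut-off function that vanishes for $r\le r_0/2$ and equals one for $r\ge r_0$. This changes $\Lambda$ by $\cO(r^{m-3})$. For small $r_0$, the required inequalities thus hold on $r\le2r_0$, and $\Lambda$ is block diagonal on $[r_0,2r_0]$.

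For $r\ge r_0$, the rolls form an embedded annulus, whose normal bundle splits smoothly into unstable and stable Floquet bundles. These carry Lyapunov metrics with rate $cr$. As $r$ is constant under the layer flow, such metrics can be glued to the existing ones by a partition of unity in $r$. The orthonormal frames given by $y^u$ and $y^s$ extend from a neighbourhood of $\{r=r_0\}$, because the base retracts onto that set. We lift the frames to a matrix $E$ and set $w=W(\theta;q,X)+Ey$. On $[r_0,2r_0]$, we cut off the terms of order $|y|^2+\eps$ by which the earlier coordinates differ from that expression.

For $r\ge r_0/2$, the form \eqref{eq:E} is automatic, whichever extension of $\gamma$ is chosen, and the proof of Lemma~\ref{lem:avg} is unchanged. For $X\ge1$, the rolls solve \eqref{eq:sys} exactly, which gives the last claim.
\end{proof}

For $X\ge4$, we keep the coordinates of $X=4$. There, \eqref{eq:E} holds with $r=2$ and $\eps_3=0$, and we continue $t$ by $dt=r\,dx$. The transition through $K_3$ is described as follows.

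\begin{prop}\label{prop:K3}
Suppose that an orbit satisfies $|y^u|\le\delta$, $|y^s|\le\delta/2$, and $\kappa^{\rm in}:=|\kappa|\le\delta$ in $\Sigma^+$. Let $X_e\le\infty$ be the first value of $X\ge M\eps^{2/3}$ at which $|y^u|=\delta$.
\begin{enumerate}
\item[(a)] Up to $X_e$, the orbit satisfies $|y^s|\le\delta/2$ and $|\kappa-\kappa_*|\le C_0(\kappa^{\rm in}+r\delta)+C\eps^{1/3}$. If $X_e<\infty$, then $|y^u|'>0$ there.
\item[(b)] If $X_e=\infty$ and $\kappa^{\rm in}=\cO(\eps^{1/3})$, then $|\hat y|\le C\eps_3^m$ and $|\kappa-\kappa_*|\le C\eps/X$ for $X\le3$. The orbit converges exponentially to a translate of a roll, with $q_\infty=(q_c+r\hat\kappa)|_{X=3}+\cO(\eps^m)$.
\end{enumerate}
\end{prop}

\begin{proof}
For $\|y\|\le\delta$, we have $|g_3|\le C_0(\delta^2+M^{-3/2})\le c\delta/8$. Hence, $|y^s|$ decreases where $|y^s|=\delta/2$, and $|y^u|$ increases where $|y^u|=\delta$.

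Consider an interval $M\eps^{2/3}\le X\le X_2$, with $X_2\le\min\{X_e,4\}$, on which $|\kappa-\kappa_*|\le\delta_0/2$. Let $t_2$ correspond to $X_2$. Since $\eps_3=2/(3t)$, Lemma~\ref{lem:voc} and \eqref{eq:yhat} give
\begin{equation}\label{eq:ybound}
|\hat y|\le C\eps_3^m+C_0\delta e^{-c(t_2-t)/2}.
\end{equation}
By \eqref{eq:khat} and \eqref{eq:selk}, the deviation $\chi=\hat\kappa-\kappa_*$ satisfies
\[
\frac{d|\chi|}{dX}\le\frac{C_0r-5/4}X|\chi|+\frac{C_0\eps}{X^2}+\frac{C_0r^2}\eps|\hat y| .
\]
As $r/X$ is integrable, the propagator from $X'$ to $X\ge X'$ is at most $C_0(X'/X)^{5/4}$. Moreover, $r^2\eps_3^m/\eps\le\eps/X^2$. Thus,
\begin{equation}\label{eq:kbound}
|\chi|\le C_0\kappa^{\rm in}\frac{M\eps^{2/3}}X+\frac{C\eps}X+C_0r\delta e^{-c(t_2-t)/2}.
\end{equation}
For $X\ge3$, we have $g_3=\cO(|y|(|y|+\eps_3))$ and $q',\theta'-q=\cO(|y|)$. Lemma~\ref{lem:voc} applies there with $\beta=0$, so $q$ changes by at most $C_0\delta$ before $X_e$. For small $\delta$, the bound $|\kappa-\kappa_*|\le\delta_0/2$ is therefore never attained, which proves (a).

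For (b), take $X_2=4$ in \eqref{eq:ybound} and \eqref{eq:kbound}. Then $y=\cO(\eps^m)$ at $X=3$. From there on, $y$ decays exponentially, by Lemma~\ref{lem:voc} with $t_2\to\infty$.
\end{proof}

\subsection{Proof of main result}

In the limit $\eps\to0$ with $s>0$ fixed, a positive solution $p_k$ has the coordinates $a=p_k/\sqrt s$, $b=\dot p_k/s$, and $j=0$. We take $M$ so large that $p$ satisfies $|y_c^u|,|y_c^s|\le\delta/8$ for $s\ge M$.

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
By Lemma~\ref{lem:apriori} and Proposition~\ref{prop:K2}, a defect-free solution satisfies the assumptions of Proposition~\ref{prop:K3}, with $\kappa^{\rm in}=\cO(\eps^{1/3})$. Suppose that $X_e<\infty$ along a sequence with $\eta,\eps\to0$. After passing to a subsequence, one of three cases occurs.

If $\eps^{-2/3}X_e$ is bounded, then Proposition~\ref{prop:K2} gives $|y^u|\le\delta/8+o(1)$ at $X_e$, which is false.

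If $\eps^{-2/3}X_e\to\infty$ and $X_e\to0$, then rescaling about $X_e$ gives a bounded solution $\alpha$ of \eqref{eq:GL} with the minus sign. By Proposition~\ref{prop:K3}(a), $j\to0$ at $X_e$, so $\alpha$ is real up to a constant phase. By (D1), $\inf|\alpha|>0$. The only bounded real solutions of $\alpha_{\tau\tau}=\alpha^3-\alpha$ without zeros are $\pm1$. Hence, $y\to0$ at $X_e$, which is again false.

If $X_e$ stays away from zero, then (D2) provides a periodic orbit of the layer problem through a point with $\|y\|=\delta+o(1)$ and $|\kappa-\kappa_*|\le C_0\delta+o(1)$. Its period is at most $L$. By \eqref{eq:E} and Gronwall's inequality, the whole orbit satisfies $\|y\|+|\kappa-\kappa_*|\le C_0\delta$, with a constant that depends on $L$, but not on $r$. For small $\delta$, Lemma~\ref{lem:voc} with $\beta=0$ implies that $y\equiv0$ on it, a contradiction.

Thus $X_e=\infty$, and Proposition~\ref{prop:K3}(b) applies. In particular, $|y|+|\kappa-\kappa_*|\le C\eps_3$ for $X\le3$. Since $w/r$ is a smooth function of the coordinates and $r\eps_3=\eps/X$, the stated estimates follow.
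\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(iii)]
Without its remainders, the $(A,B)$-subsystem of \eqref{eq:nf} is invariant under $(A,B)\mapsto e^{i\vartheta}(A,B)$. We rotate the critical modes of the two solutions so that $a_2(0)>0$ for both. This changes neither $(a,b,j)$ nor the size of the remainders, which we treat as given errors. Let $\Delta$ denote the difference between the two solutions, and set $d=|\Delta(a_2,b_2)(0)|$. By \eqref{eq:K2}, the difference is $\cO(d+\sigma)$ on bounded $s$-intervals.

In $K_1$, we apply Lemma~\ref{lem:voc} to the difference of the first equations in \eqref{eq:K1}, and obtain
\begin{equation}\label{eq:dleft}
|\Delta v_c|\le C\big(de^{-|t|/2}+\sigma\big)\qquad\text{for }-\eps^{1/3}\le X\le-M\eps^{2/3}.
\end{equation}
In $K_3$, we consider $M\eps^{2/3}\le X\le2\eps^{1/3}$, where both solutions are close to $(a,b,j)=(1,0,0)$. Let $t_*$, of order $\eps^{-1/2}$, be the right end point, and set
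\[
\Theta=d+\sigma t+e^{-(t_*-t)/2},\qquad\mathcal N_1=\sup\frac{|\Delta(a,b)|}\Theta,\qquad\mathcal N_2=\sup\frac{|\Delta j|}\Theta .
\]
By \eqref{eq:K3}, $\Delta(a,b)$ solves a small perturbation of a saddle with rates $\pm\sqrt2$, forced by $\cO(|\Delta j|+\sigma)$. Lemma~\ref{lem:voc} gives $\mathcal N_1\le C(1+\mathcal N_2)$. Furthermore,
\[
\frac d{dt}(t\Delta j)=\cO\big(\eps^{1/6}|\Delta(a,b,j)|+\sigma t\big).
\]
As $\Theta$ is increasing, this yields $\mathcal N_2\le C+C\eps^{1/6}(\mathcal N_1+\mathcal N_2)$. Therefore,
\begin{equation}\label{eq:dright}
|\Delta(a,b,j)|\le C\big(d+\sigma t+e^{-(t_*-t)/2}\big).
\end{equation}

Suppose that $d/\sigma\to\infty$ along a sequence with $\eta,\eps\to0$. By Proposition~\ref{prop:K2} and \eqref{eq:K2}, a subsequence of $\Delta a_2/d$ converges to a non-zero solution $\xi$ of the linearisation about $p$, with $\im\xi(0)=0$. By \eqref{eq:dleft}, $(\xi,\dot\xi)\to0$ as $s\to-\infty$. By \eqref{eq:dright}, $\operatorname{Re}\xi=\cO(\sqrt s)$ as $s\to\infty$. This contradicts Lemma~\ref{lem:P2}(c), so $d\le C\sigma$.

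At $X=\eps^{1/3}$, we conclude that $|\Delta j|\le C\sigma\eps^{-1/2}=C\eps^N$. Lemma~\ref{lem:coord}(c) and the bound $Z=\cO(r^{m-4})$ imply that $|\Delta\hat\kappa|\le C\eps^N$ there as well, whatever the phases of the two solutions. For $\eps^{1/3}\le X\le3$, we have $\eps_3\le\eps^{1/2}$. Hence, \eqref{eq:khat} and Proposition~\ref{prop:K3}(b) give
\[
\frac{d|\Delta\hat\kappa|}{dX}\le CX^{-1/2}|\Delta\hat\kappa|+C\eps^{m/2-1}.
\]
It follows that $|\Delta\hat\kappa|\le C\eps^N$ at $X=3$, and Proposition~\ref{prop:K3}(b) completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
We shoot through the three charts, using the Brouwer degree in the manner of Wa\.zewski's principle \cite{Wa}. The number $\eta$ is now fixed, and we choose $\delta$ anew, small in terms of $\eta$.

\emph{Passage through $K_1$.} Take $X_0$ as in Lemma~\ref{lem:K1}, and let $x_0=-X_0/\eps$. For $x\le x_0$, the linearisation at zero is hyperbolic and slowly varying, and so has an exponential dichotomy \cite{Co}. By the Lyapunov--Perron method, the solutions that stay small for $x\le x_0$ form an $n$-dimensional manifold at $x_0$. As $\eps\to0$, it converges in $C^1$ to the local unstable manifold of the layer problem. By \eqref{eq:K1}, the latter has slope $\cO(\sqrt{X_0})$ over $v^u$ at the origin. For small $\delta$, the manifold therefore meets $\cB$ in a graph $\mathcal D$ over all admissible values of $v^u$, which avoids the stable faces. The corresponding solutions are $\cO(\delta)$ for $x\le x_0$ and tend to zero as $x\to-\infty$.

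For $x\in[x_0,x_-]$, let $O_x\subset\mathcal D$ consist of the points whose orbits lie in the interior of $\cB$ on $[x_0,x]$. By Lemma~\ref{lem:K1}, an orbit in $\cB$ that ends away from the unstable faces has never touched $\partial\cB$. By homotopy invariance, the degree of $v^u(x):O_x\to\R^n$ over any interior value is independent of $x$. It is therefore non-zero at $x_-$.

\emph{Passage through $K_2$.} By Lemma~\ref{lem:P2}(b), the relation
\[
v_c^u(x_-)=e^{i\vartheta}\big(M^{-1/2}p_k(-M)+M^{-1}\dot p_k(-M)\big)
\]
defines coordinates $(k,\vartheta)$ for $v_c^u(x_-)$ on the set where $|k-1|\le k_0$ and $|\vartheta|\le1$. We restrict to that set. Here, $k_0>0$ is so small that each $p_k$ is positive up to $s=M$ and has $|y_c^u|,|y_c^s|<\delta/4$ there.

On $[x_-,x_+]$, define $\zeta=(M^{1/2}\eps^{1/3})^{-m}z$, which agrees with the earlier definition at both ends. As long as $\zeta$ remains bounded,
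\begin{equation}\label{eq:follow}
(a_2,b_2)=e^{i\vartheta}(p_k,\dot p_k)+o(1),
\end{equation}
uniformly on compact intervals on which $p_k$ exists. Indeed, any limit lies in $\cB$ for $s\le-M$, and is hence identified by Lemma~\ref{lem:P2}(a) and (b). Moreover, $\zeta'=\Lambda_h\zeta+o(1)$, so the faces $|\zeta^u|=2\delta$ and $|\zeta^s|=2\delta$ are crossed as before.

Let $O$ be the set of points in $O_{x_-}$ with $|k-1|<k_0$, $|\vartheta|<1$, and $|\zeta^u|<2\delta$ on $[x_-,x_+]$. The same homotopy as above shows that
\begin{equation}\label{eq:deg}
\deg\big((k-1,\vartheta,\zeta^u(x_+)),O,0\big)\ne0 .
\end{equation}
At each point of $\partial O$, we have $|k-1|=k_0$, $|\vartheta|=1$, or $|\zeta^u(x_+)|=2\delta$. On $\overline O$, both $\zeta^s(x_+)$ and $\kappa(x_+)$ are $o(1)$.

\emph{Passage through $K_3$.} For $x\ge x_+$, let $(\Upsilon_c,\Upsilon_h)$ denote $(y_c^u,y_h^u)(x)$, stopped at the first point at which $|y^u|\ge\delta$. By Proposition~\ref{prop:K3}(a), this function is continuous on $[x_+,\infty)\times\overline O$.

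Consider the faces $k=1\pm k_0$. By Proposition~\ref{prop:HM} and \eqref{eq:follow}, their orbits are stopped at a bounded value of $s$. If $\Upsilon_h=0$ at that point, then $|y_c^u|=\delta$ and $|y_c^s|\le\delta/2$. By Lemma~\ref{lem:coord}(c), $a-1$ then has the sign of $y_c^u$ and modulus at least $\delta/2-o(1)$, whereas $|a-1|\le\delta/4$ for $p$. Thus, $\Upsilon_c$ has the sign of $p_k-p$, which is that of $k-1$, by Lemma~\ref{lem:P2}(b). On the face $|\zeta^u(x_+)|=2\delta$, orbits are stopped at once, and $\Upsilon_h\ne0$.

For all large $x$, the linear homotopy from $(\Upsilon_c,\vartheta,\Upsilon_h)$ to $(k-1,\vartheta,\Upsilon_h)$ therefore has no zero on $\partial O$. Decreasing $x$ to $x_+$ deforms the latter map into the one in \eqref{eq:deg}, up to $o(1)$, again without zeros on $\partial O$. Hence, some orbit has $(\Upsilon_c,\Upsilon_h)=0$, which means that it has not been stopped before $x$. Letting $x\to\infty$ and using the compactness of $\overline O$, we obtain an orbit with $X_e=\infty$.

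That orbit is $\cO(\delta)+o(1)$ for $x\le x_+$, and lies within $\cO(r\delta)$ of the selected rolls afterwards, with constants independent of $\delta$. The rolls have modulus comparable to $\sqrt X$ for $0<X\le1$, and $p(s)/\sqrt s$ is bounded below for $s>0$. Together with \eqref{eq:follow}, this gives (D1) and (D2) for all $L$ above a constant that does not depend on $\delta$ or $N$.
\end{proof}

\section{Conclusions and outlook}

We have shown that a slow ramp through a supercritical Turing bifurcation selects the wavenumber predicted in \cite{KBBC}, and that the surviving band is narrower than any power of $\eps$. The blow-up explains the initial condition in \eqref{eq:kbbc}. Decay on the subcritical side forces $J$ to vanish on the blow-up locus. The Hastings--McLeod solution then carries the pattern to the saddle of \eqref{eq:selk}, whose unstable manifold is the selected curve.

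Several questions are not addressed here. We make no claim about temporal stability, about solutions with defects, or about ramps on which (H3) fails. Theorem~\ref{thm:main} applies to any Galerkin truncation of a problem on a cylinder that satisfies (H1)--(H3). As in \cite{EHKPPZ}, however, we do not prove uniformity in the truncation level, which would give access to the full Taylor--Couette and Rayleigh--B\'enard problems. Finally, one expects the band to be exponentially narrow for analytic ramps, which would require optimal truncation in Proposition~\ref{prop:nf} and Lemma~\ref{lem:avg}.

\appendix
\section{Illustrative examples}\label{app}

The expression $\partial_\eps F-W_X$ is unchanged by an $X$-dependent translation of $w$. We may hence evaluate \eqref{eq:sel} in the original variables.

\subsection{Variational systems}

The following statement confirms the formal results of \cite{KBBC,PZ}.

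\begin{prop}
Assume {\rm(H1)--(H3)}, and let $F=\mathbb J\nabla_wH(w,X)$ for a constant, invertible, skew-symmetric matrix $\mathbb J$. Then the action $\mathcal I=\frac12\langle\mathbb J^{-1}W_\theta,W\rangle$ vanishes on the selected rolls.
\end{prop}

\begin{proof}
We can take $\psi=\nabla_wH(W,X)=q\mathbb J^{-1}W_\theta$. Then \eqref{eq:sel} states that $\mathcal I(q_*(X),X)$ is constant. As $X\to0$, the rolls shrink to a point, so $\mathcal I\to0$.
\end{proof}

As an example, consider the Swift--Hohenberg equation
\[
u_t=-(1+\partial_x^2)^2u+\mu(\eps x)u-u^3,
\]
with $\mu$ as in Remark~\ref{rem:small}. Its linearisation has symbol $\mu-(1-q^2)^2$, and its normal form has $Q=\frac14(3|A|^2-\mu)+\dots$. Hence, (H1) and (H2) hold with $q_c=1$, and (H3) holds at least for ramps of small, fixed height.

The stationary problem is Hamiltonian, with positions $(u,u_x)$ and momenta $(-2u_x-u_{xxx},u_{xx})$. Up to sign, the action is the integral of $2(u_{xx}^2-u_x^2)$ over one period. This equals $2\pi\partial_q\mathcal E$, where $\mathcal E(q,\mu)$ is the mean over the roll of the energy density $\frac12(u+u_{xx})^2-\frac12\mu u^2+\frac14u^4$. The selected wavenumber thus solves $\partial_q\mathcal E=0$, regardless of the shape of the ramp.

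\subsection{Reaction-diffusion systems}

For \eqref{eq:rd}, we have $W=(U,qDU_\theta)$ and $\psi=(-qDV_\theta,V)$, where $q^2DV_{\theta\theta}+f_u(U,X)^TV=0$. Integration by parts turns \eqref{eq:sel} into \eqref{eq:kbbc}. The dependence on the ramp that was predicted in \cite{KBBC} takes the following strong form. The condition $\langle V,U_\theta\rangle\ne0$ below means that the translation eigenvalue of the roll is algebraically simple.

\begin{prop}
Let \eqref{eq:rd} satisfy {\rm(H1)--(H3)}, and let $I$ be a compact interval containing $q_*(1)$. Suppose that the family of nondegenerate rolls extends to a neighbourhood of $I\times\{1\}$, with $\langle V,U_\theta\rangle\ne0$ there. Then, for each $q_1\in I$, there is a ramp $\tilde f(u,X)$ which satisfies {\rm(H1)--(H3)}, equals $f$ for $X\ge1$, and selects $q_1$. For each fixed $X$, the two reaction-diffusion systems differ only by a linear change of variables.
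\end{prop}

\begin{proof}
Let $T(X)=\exp(\tau(X)D^{-1})$ for a scalar function $\tau$, and set $\tilde f(u,X)=Tf(T^{-1}u,X)$. Since $T$ commutes with $D$, the new rolls are $TU$, with adjoint solutions $T^{-1}V$. Equation~\eqref{eq:kbbc} becomes
\[
\big\langle V,D(U_\theta+2qU_{\theta q})\big\rangle\frac{dq}{dX}+2q\big\langle V,DU_{\theta X}\big\rangle+2q\langle V,U_\theta\rangle\frac{d\tau}{dX}=0 .
\]
Choose a smooth curve $q(X)$ that follows $q_*$ until $X$ is close to $1$, then stays in the given neighbourhood, and equals $q_1$ for $X\ge1$. Solve the above relation for $d\tau/dX$, which we set to zero on the initial part of the curve, and impose $\tau(1)=0$. Then $\tau$ is constant below and near the threshold and vanishes for $X\ge1$. The chosen curve is therefore the selected one for $\tilde f$.
\end{proof}

\end{document}
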